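\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\parbox{0.93\linewidth}{#1}}\end{center}}

\title{Bidder Selection Beyond Position Auctions:\\
Local Search Is Nearly Optimal for Matroids and Unit-Demand Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
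In the Bidder Selection Problem (BSP), a platform holds independent priors on $n$
bidders and must shortlist $k$ of them before running an auction. Near-optimal
algorithms were known for single-item, multi-unit and position auctions. For
general matroid environments and for heterogeneous items, the best known
guarantee was the generic $1-1/e$ of submodular maximization.

We show that the difficulty of the BSP in these environments is governed by the
ratio between the number $r$ of possible winners and $k$. A single-swap local
search achieves a $1-O\bigl(\frac rk\ln\frac kr\bigr)$ approximation in every
matroid environment of rank $r$, and in every market with $r$ items and
unit-demand or additive bidders. A bidder's values for different items may be
arbitrarily correlated. The rate is optimal up to the logarithm: an error of
$\Omega(r/k)$ is unavoidable already for graphic matroids, unless
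$\mathrm{NP}\subseteq\mathrm{BPP}$. For all values of $r$ and $k$, we break the
$1-1/e$ barrier in matroid environments with a $0.714$-approximation, even when
the shortlist must be independent in a second matroid. Finally, the convergence
stops at one matroid. If the winners must be independent in two partition
matroids, a constant error is unavoidable however large $k/r$ is.
\end{abstract}

\section{Introduction}

An advertising platform cannot score every candidate accurately in the time it
takes a page to load. It therefore draws up a shortlist from cheap estimates,
and only the shortlisted candidates enter the auction. The Bidder Selection
Problem (BSP) asks for the best shortlist: given priors on $n$ independent
bidders, choose $k$ of them to maximize the expected welfare or optimal revenue.

The approximation schemes for this problem treat auctions in which the winners
are simply the highest bidders. Many auctions have more structure. Ads may be
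eligible for different slots, categories may have quotas, an ad may be worth
more in one placement than in another, and one shortlist may serve several
auctions. Gravin, Xu and Zhou~\cite{GXZ} showed that for position auctions the
BSP becomes easy as $k$ grows. They proposed matroid, matching and
matroid-intersection constraints as the next step. This paper determines how far
their phenomenon extends.

\paragraph{Prior Results for the BSP.}
With one item, the BSP asks for $k$ random variables with the largest expected
maximum. This is NP-hard~\cite{GGM,MNPR}, and it has a PTAS~\cite{CHL} and an
EPTAS~\cite{MNPR,SS}. The Poisson relaxation of~\cite{GXZ} has error
$O(k^{-1/4})$ for position auctions and $O(\sqrt{\ln k/k})$ for one item, which
also gives a PTAS for position auctions. Liu~\cite{Liu} recently gave a PTAS for
multi-unit auctions when the shortlist is subject to a fixed number of packing
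constraints, or to constraints with an exact-sum oracle. In all of these works
the welfare is a combination of order statistics of scalar values.

For matroid environments, the problem goes back to the market expansion problem
of Dughmi, Roughgarden and Sundararajan~\cite{DRS}. The objective is monotone
and submodular, so one obtains a $1-1/e$ approximation, also under a matroid
constraint on the shortlist~\cite{CCPV,AN}. We know of no better guarantee for
general matroids or for unit-demand markets.

\subsection{Our Results}

We work with \emph{substitutes environments of rank $r$}
(Definition~\ref{def:env}). They include all matroids of rank $r$, position
auctions with $r$ slots, and markets with $r$ items and unit-demand or additive
bidders.
\begin{enumerate}
\item Local search on a slightly smoothed objective is a
$\bigl(1-O(\frac rk\ln\frac kr)\bigr)$-approximation in every such environment
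(Theorem~\ref{thm:main}). The capacity $k$ may be replaced by any matroid in
which every set of $k$ bidders is feasible. Under a capacity constraint, local
search with no smoothing has error $O(\frac rk\ln k)$
(Theorem~\ref{thm:plain}).
\item For every matroid environment and every matroid constraint on the
shortlist, there is a $0.714$-approximation (Theorem~\ref{thm:const}).
\item Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, every polynomial-time algorithm
has error $\Omega(r/k)$ on graphic matroids. If the bidders are the edges of a
bipartite graph and the winners must form a matching, the error is $\Omega(1)$
for every value of $k/r$ (Theorem~\ref{thm:hard}).
\end{enumerate}

\paragraph{Theoretical Implications.}
The optimal polynomial-time error for substitutes environments is $r/k$, up to a
factor $O(\ln(k/r))$. In particular, matroid environments have no PTAS when the
rank is unbounded. For bounded rank they do.

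\begin{corollary}\label{cor:ptas}
In a substitutes environment of rank $r$, with an arbitrary matroid constraint
on the shortlist, the BSP has a randomized $(1-\eps)$-approximation for
$\eps\le1/2$ whose running time is $n^{O((r/\eps)\ln(1/\eps))}$ times a
polynomial in the input size.
\end{corollary}

\paragraph{Comparison with Previous Theoretical Results.}
Earlier schemes discretize scalar values, or count how many bidders exceed each
threshold. Such counts do not determine the welfare in a matroid, and bidders
with multi-dimensional types have no common ordering. Our analysis uses neither
tool. It also improves the rates of~\cite{GXZ}: for one item the error drops
from $O(\sqrt{\ln k/k})$ to $O(\ln k/k)$, and for position auctions our bound is
better when there are $r=o(k^{3/4}/\ln k)$ slots. With more slots, the bound
of~\cite{GXZ} remains the stronger of the two.

\paragraph{Relevance in Practice.}
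Local search was the most accurate benchmark in the experiments of~\cite{GXZ}.
Theorem~\ref{thm:plain} shows that this heuristic is asymptotically optimal when
the shortlist is much longer than the list of winners. It does not explain those
particular experiments, which have $r=0.6k$. We have not optimized constants or
running times.

\subsection{Other Related Work}

Bei et al.~\cite{BGLT} study the BSP for other single-item formats and with
invitation costs. Dughmi, Kalayci and Patel~\cite{DKP} choose small subsets of
stochastic packing instances. Their benchmark is the whole ground set, whereas
ours is the best set of the same size.

We borrow several ideas. The concavity of Poisson rounding is due to Dughmi,
Roughgarden and Yan~\cite{DRY}, who proved it for sums of matroid rank
functions. Lemma~\ref{lem:concave} is their calculation. Esfandiari and
Hajiaghayi~\cite{EH} recently used the resulting tangent inequality for prophet
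secretary problems. Local search on an average over random subsets was
introduced by Filmus and Ward~\cite{FW} to obtain $1-1/e$. The proof of
Lemma~\ref{lem:core} uses the counting argument behind the sampling lemmas
of~\cite{Cla,KKT} and a case of negative association~\cite{JP}. The aim of
reducing to small probabilities comes from~\cite{MNPR,GXZ}, who achieve it by
fixing part of the shortlist in advance. We fix no bidders, and make the
reduction only in the analysis.

\section{Preliminaries}

Each bidder $i\in[n]$ has a type $\tau_i$, drawn independently from a
distribution $\pi_i$ whose finite support is listed in the input. For a finite
multiset $X$ of types, $W(X)$ is the optimal welfare when the bidders present
have these types. This is the welfare of the VCG mechanism. We assume that
$W(\emptyset)=0$ and that $W$ can be evaluated in polynomial time. We write
$\Delta(\tau\mid X)=W(X+\tau)-W(X)$.

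\paragraph{Auction Environments.}
Our analysis uses three properties of $W$.

\begin{definition}[Substitutes Environment]\label{def:env}
$W$ is a \emph{substitutes environment of rank $r$} if the following hold.
\begin{enumerate}
\item[(i)] $0\le\Delta(\tau\mid Y)\le\Delta(\tau\mid X)$ whenever $X\subseteq Y$.
\item[(ii)] For every $X$ and every list of types $\tau_1,\dots,\tau_l$, the
following matrix $Q$ is positive semidefinite:
\[
Q_{aa}=\Delta(\tau_a\mid X),\qquad
Q_{ab}=\Delta(\tau_a\mid X)-\Delta(\tau_a\mid X+\tau_b)\quad(a\ne b).
\]
\item[(iii)] Every $X$ has at most $r$ members, counted with multiplicity, whose
removal lowers $W$.
\end{enumerate}
\end{definition}

In a \emph{matroid environment}, the winners must be independent in a matroid
$\cM$. A type is an element of $\cM$ together with a non-negative value, and
$W(X)$ is the maximum weight of an independent set, where copies of an element
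are parallel. In a \emph{unit-demand market}, a type is a vector of values for
$r$ items, and $W(X)$ is the maximum weight of an assignment. A position auction
is the case in which each vector is a multiple of the vector of click-through
rates.

\begin{claim}\label{cl:examples}
Matroid environments of rank $r$ and unit-demand markets with $r$ items are
substitutes environments of rank $r$. A sum of substitutes environments is a
substitutes environment, and the ranks add.
\end{claim}

The proof is in Appendix~\ref{app:missing}. Sums cover additive bidders, and
more generally several auctions that share one shortlist.

\paragraph{Bidder Selection.}
The shortlist $S$ must be independent in a matroid $\cN$ on $[n]$, given by an
independence oracle. We say that $\cN$ \emph{allows any $k$ bidders} if $k\le n$
and every set of $k$ bidders is independent. Examples are a capacity of $k$, and
quotas of at least $k$ on disjoint groups. The goal is to maximize
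\[
\SW(S)=\E\bigl[W(\{\tau_i\}_{i\in S})\bigr],
\]
and $\OPT$ denotes the maximum. We delete the loops of $\cN$, so that
$\mu:=\max_i\SW(\{i\})\le\OPT$, and we assume $\mu>0$. In single-parameter
environments, the optimal revenue equals the welfare with respect to the
positive parts of the ironed virtual values~\cite{Mye}. Our algorithms therefore
also maximize the revenue of Myerson's auction in those environments.

\section{Formulation via Random Markets}

A \emph{market} $u$ is a finite list of independent participants. Participant
$a$ has type $\tau$ with probability $u_{a\tau}$, and is absent with probability
$1-|u_a|$, where $|u_a|=\sum_\tau u_{a\tau}\le1$. Let $|u|=\sum_a|u_a|$. We write
$X\sim u$ for the multiset of types present, and $F(u)=\E_{X\sim u}W(X)$. The
market $u_{-a}$ omits participant $a$, the market $u\oplus u'$ has the
participants of both, and $u^{\oplus L}$ consists of $L$ independent copies of
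$u$. A shortlist $S$ gives the market $\pi^S=(\pi_i)_{i\in S}$. We put
\[
\SW_s(S)=F(s\pi^S),
\]
which is the welfare when each bidder in $S$ shows up with probability $s$.

The function $F$ is affine in each $u_a$, and
$\partial F/\partial u_{a\tau}=\E_{X\sim u_{-a}}\Delta(\tau\mid X)$. By
property~(i), this derivative is non-negative, and it does not increase when
coordinates grow or participants are added. Integrating along a segment gives
the following facts, which we use throughout. If $z\ge0$ and both $u$ and $u+z$
are markets, then
\begin{equation}\label{eq:dr}
z\cdot\nabla F(u+z)\le F(u+z)-F(u)\le z\cdot\nabla F(u).
\end{equation}
The gain $F(u+z)-F(u)$ does not increase when $u$ grows or participants are
added, and $t\mapsto F(u+tz)$ is concave. In particular, $F(su)\ge sF(u)$ for
$s\in[0,1]$, and $\SW_s$ is a monotone submodular set function.

In the right coordinates, $F$ is concave in all directions.

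\begin{lemma}[Poisson Concavity]\label{lem:concave}
Fix a market $c$ and type distributions $\nu_1,\dots,\nu_l$. Then
$G(h)=F\bigl(c\oplus((1-e^{-h_a})\nu_a)_{a\le l}\bigr)$ is concave on
$\mathbb R^l_{\ge0}$.
\end{lemma}

\begin{proof}
Draw the participants of $c$ and the types $\tau_a\sim\nu_a$ in advance, and
condition on them. Let $R\subseteq[l]$ be the random set of participants
present, and let $X$ be the resulting multiset, including the types from $c$.
Differentiation gives
$\partial_a\partial_bG=-\E\bigl[\mathbb I[a,b\notin R]\,Q_{ab}\bigr]$ for all
$a,b$, including $a=b$. Here $Q$ is the matrix of property~(ii) at $X$. So the
Hessian is an average of negative semidefinite matrices.
\end{proof}

\subsection{Overview of Our Approach}

We want to compare a local optimum $S$ with an optimum $O$. If the objective were
concave between them, the swap inequalities would show that $S$ is optimal.
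Lemma~\ref{lem:concave} gives concavity in the \emph{hazard} $h=-\ln(1-p)$ of a
participant who is present with probability $p$. This change of coordinates
distorts marginal contributions by a factor $1\pm O(p)$ for small $p$. It is
useless as it stands, since a shortlisted bidder has $p=1$. We proceed in three
steps.
\begin{enumerate}
\item Most types hardly ever win. We can discard types, losing a fraction of the
welfare that is exponentially small in $L$, until the probabilities $p$ sum to
$O(rL)$ over all bidders.
\item The distortion is charged to the marginal contributions of bidders outside
$S$. At a local optimum these are at most about $\OPT/k$, so the total charge is
$O(rL/k)\cdot\OPT$.
\item Discarding types changes the welfare very little, but it may change its
derivatives a lot. We therefore take a step of positive length from $S$ towards
$O$. We run local search on an objective whose marginals are stable under such a
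step, and this lets us take $L=O(\ln(k/r))$.
\end{enumerate}

\section{Our Algorithm}

We begin with the first step. In the next lemma, $z$ is an auxiliary market that
may be empty. For an integer $L\ge2$ we always write $\eta=L\,2^{1-L}$.

\begin{lemma}[Small Core of Types]\label{lem:core}
For any markets $u,z$ and any $L\ge2$, there is a market $v\le u$ such that
\begin{enumerate}
\item[(a)] $F(v\oplus z^{\oplus L})\ge F(u\oplus z^{\oplus L})-\eta F(u\oplus z)$;
\item[(b)] $|v|\le2rL$;
\item[(c)] $\Pr_{X\sim z}[\Delta(\tau\mid X)>0]>1/2$ whenever $v_{a\tau}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi(v)=F(v\oplus z^{\oplus L})-\eta F((v/L)\oplus z)$. Among the maximizers
of $\Psi$ over $0\le v\le u$, choose one with the smallest $|v|$. Then (a)
follows from $\Psi(v)\ge\Psi(u)$.

Fix $a,\tau$ with $v_{a\tau}>0$. Since $\Psi$ is affine in this coordinate, our
choice of $v$ implies $\partial\Psi/\partial v_{a\tau}>0$. With
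$X\sim v_{-a}\oplus z^{\oplus L}$ and $Y\sim(v_{-a}/L)\oplus z$, this reads
\begin{equation}\label{eq:kkt}
\E\,\Delta(\tau\mid X)>2^{1-L}\,\E\,\Delta(\tau\mid Y).
\end{equation}
Let $\omega_{a\tau}=\Pr[\Delta(\tau\mid Y)>0]$. We claim that
\begin{equation}\label{eq:blocks}
\E\,\Delta(\tau\mid X)\le\omega_{a\tau}^{L-1}\;\E\,\Delta(\tau\mid Y).
\end{equation}
Split $X$ into blocks $X_1,\dots,X_L$. Each block receives one copy of $z$, and
each participant of $v_{-a}$ joins a uniformly random block. Every block is then
distributed as $Y$. Put $\varphi_1(\cdot)=\Delta(\tau\mid\cdot)$ and
$\varphi_b(\cdot)=\mathbb I[\Delta(\tau\mid\cdot)>0]$ for $b\ge2$. These
functions are non-negative and non-increasing, and
$\Delta(\tau\mid X)\le\prod_b\varphi_b(X_b)$. It remains to show that making the
blocks independent does not decrease $\E\prod_b\varphi_b(X_b)$.

We do this one participant at a time. Replace a participant $a'$ by $L$
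independent participants with vector $v_{a'}/L$, one in each block. Condition on
the contents $Y_1,\dots,Y_L$ of the blocks without $a'$. If some
$\varphi_b(Y_b)=0$, the product vanishes before and after. Otherwise let
\[
\beta_b=\frac1L\sum_\sigma v_{a'\sigma}
\Bigl(1-\frac{\varphi_b(Y_b+\sigma)}{\varphi_b(Y_b)}\Bigr)\in[0,1].
\]
The conditional expectation changes from
$(1-\sum_b\beta_b)\prod_b\varphi_b(Y_b)$ to
$\prod_b(1-\beta_b)\varphi_b(Y_b)$, which is at least as large. This
proves~\eqref{eq:blocks}.

Together, \eqref{eq:kkt} and~\eqref{eq:blocks} give $\omega_{a\tau}>1/2$. Since
$Y$ contains a copy of $z$, property~(i) gives (c). Finally,
$\sum_{a,\tau}(v_{a\tau}/L)\,\omega_{a\tau}$ is the expected number of
participants of $v/L$ whose removal lowers the welfare of $(v/L)\oplus z$. This
is at most $r$ by property~(iii), which gives (b).
\end{proof}

\subsection{Algorithm for Substitutes Environments}

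For an integer $m\ge2$, the \emph{smoothed welfare} is
\[
\Phi_m(S)=\int_0^1ms^{m-1}\,\SW_s(S)\dd s.
\]
Equivalently, shuffle $S$ together with $m$ dummy tokens, discard the bidders who
precede all the tokens, and take the expected welfare of the rest. The function
$\Phi_m$ is monotone and submodular, and $\Phi_m\le\SW$. A \emph{swap} replaces a
base $S$ of $\cN$ by a base $S-i+j$.

\algbox{\textbf{Algorithm 1: Smoothed Local Search.}
Let $m=\lceil k/r\rceil$ and $\xi=\mu/n^2$.
\begin{enumerate}
\item Start from any base $S$ of $\cN$.
\item For every swap, estimate the change in $\Phi_m$ to within $\xi/4$ by
sampling.
\item If some estimate exceeds $\xi/2$, make that swap and return to step 2.
Otherwise output $S$.
\end{enumerate}}

\begin{theorem}\label{thm:main}
Consider a substitutes environment of rank $r$, and suppose that $\cN$ allows any
$k$ bidders, where $k\ge2r$. With probability at least $1-2^{-n}$, Algorithm~1
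stops in polynomial time and returns a set $S$ with
\[
\SW(S)\ge\Bigl(1-O\Bigl(\frac rk\ln\frac kr\Bigr)\Bigr)\OPT.
\]
\end{theorem}

\begin{theorem}\label{thm:plain}
Consider a substitutes environment of rank $r$ with capacity $2\le k\le n$. If
$|S|=k$ and no swap increases $\SW(S)$ by more than $\mu/n^2$, then
$\SW(S)\ge\bigl(1-O(\frac rk\ln k)\bigr)\OPT$.
\end{theorem}

The hidden constants are absolute. Both theorems follow from one inequality,
which says that the BSP is concave up to the contributions of $O(rL)$ bidders.
For a fixed set $S$, and for $j\notin S$ and $i\in S$, write
\[
g_j(s)=\SW_s(S+j)-\SW_s(S),\qquad d_i(s)=\SW_s(S)-\SW_s(S-i).
\]

\begin{lemma}[Exchange Inequality]\label{lem:exchange}
Let $S$ be feasible, let $O$ be optimal, and let $L\ge2$. Put $A=S\setminus O$
and $B=O\setminus S$. There are numbers $p_i\in[0,1]$ for $i\in A$ and $q_j\ge0$
for $j\in B$, with $\sum_ip_i\le4rL$ and $\sum_jq_j\le8rL$, such that for all
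$s\in[1/2,1]$ and $\theta\in(0,1)$,
\begin{equation}\label{eq:exchange}
s^2\,\OPT-\SW_s(S)\le\sum_{j\in B}(1+q_j)\frac{g_j((1-\theta)s)}{1-\theta}
-\sum_{i\in A}(1-p_i)\,d_i(s)+\frac{5\eta}{\theta}\,\OPT.
\end{equation}
\end{lemma}

We prove the lemma in Appendix~\ref{app:exchange} and the theorems in
Appendix~\ref{app:missing}.

\subsection{Algorithm for Short Lists in Matroid Environments}

Theorem~\ref{thm:main} says nothing when $k$ is comparable to $r$. For additive
bidders nothing beyond $1-1/e$ is possible in general, because maximum coverage
is a special case~\cite{Fei}. For matroid environments one can do better.

Let bidder $i$ be an element of $\cM$ with value $v_i$, and let
$p_i(t)=\Pr[v_i>t]$. We delete the loops of $\cM$. Let the random set $R_t(x)$
contain each $i$ independently with probability $1-e^{-x_ip_i(t)}$, and define
the \emph{Poisson objective}
\[
P(x)=\int_0^\infty\E\bigl[\rk_\cM(R_t(x))\bigr]\dd t.
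\]
It is concave by Lemma~\ref{lem:concave}, and it is accurate when the relevant
probabilities are small. When they are large, ignoring the randomness works well.

\algbox{\textbf{Algorithm 2: BSP for Matroid Environments.}
\begin{enumerate}
\item Approximately maximize $P$ over the matroid polytope of $\cN$. Round the
solution to a set $S_1$ by pipage rounding.
\item Find a common independent set $S_2$ of $\cM$ and $\cN$ that maximizes
$\sum_{i\in S_2}\E[v_i]$.
\item Return the set with the larger estimated welfare.
\end{enumerate}}

\begin{theorem}\label{thm:const}
Let $\beta=0.7145\ldots$ be the positive root of $\beta^2=1-e^{-\beta}$. For any
matroids $\cM$ and $\cN$ given by independence oracles, and any $\eps>0$,
Algorithm~2 is a $(\beta-\eps)$-approximation in expectation. Its running time is
polynomial in the input size and $1/\eps$.
\end{theorem}

The proof is in Appendix~\ref{app:const}.

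\section{Hardness Results}

In a \emph{bipartite matching environment}, the bidders are the edges of a
bipartite multigraph, each bidder has a scalar value, and the winners must form a
matching. This is an intersection of two partition matroids. Here $r$ denotes the
size of a maximum matching. Unlike in a unit-demand market, two bidders can now
be complements, since they can be the two ends of an augmenting path.

\begin{theorem}\label{thm:hard}
There is an absolute constant $\delta>0$ such that the following holds for every
integer $m\ge3$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. No randomized
polynomial-time algorithm achieves, in expectation,
\begin{enumerate}
\item[(a)] a $(1-\delta/m)$-approximation for graphic matroid environments with
capacity $k=mr$; or
\item[(b)] a $(1-\delta)$-approximation for bipartite matching environments with
capacity $k\ge mr$.
\end{enumerate}
\end{theorem}

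Both reductions use values with at most two outcomes. They are given in
Appendix~\ref{app:hard}.

\section{Concluding Remarks}

Bidder selection becomes easy once the shortlist is much longer than the list of
winners. This holds for all matroids and for unit-demand and additive bidders,
and local search attains the optimal rate up to a logarithm. It fails for the
intersection of two matroids.

Three questions remain. We do not know whether the factor $\ln(k/r)$ in
Theorem~\ref{thm:main} can be removed. We have no matching upper bound for the
constant in Theorem~\ref{thm:const}. We also do not know whether $1-1/e$ can be
beaten in unit-demand markets for all $r$ and $k$.

\begin{thebibliography}{99}\small
\bibitem{AN} A. Asadpour and H. Nazerzadeh. Maximizing stochastic monotone
submodular functions. \emph{Management Science} 62(8), 2016.
\bibitem{BGLT} X. Bei, N. Gravin, P. Lu, and Z. G. Tang. Bidder subset selection
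problem in auction design. \emph{SODA}, 2023.
\bibitem{BK} P. Berman and M. Karpinski. On some tighter inapproximability
results. \emph{ICALP}, 1999.
\bibitem{Bru} R. A. Brualdi. Comments on bases in dependence structures.
\emph{Bull. Austral. Math. Soc.} 1, 1969.
\bibitem{CCPV} G. Calinescu, C. Chekuri, M. P\'al, and J. Vondr\'ak. Maximizing a
monotone submodular function subject to a matroid constraint. \emph{SIAM J.
Comput.} 40(6), 2011.
\bibitem{CHL} W. Chen, W. Hu, F. Li, J. Li, Y. Liu, and P. Lu. Combinatorial
multi-armed bandit with general reward functions. \emph{NIPS}, 2016.
\bibitem{Cla} K. L. Clarkson. Las Vegas algorithms for linear and integer
programming when the dimension is small. \emph{J. ACM} 42(2), 1995.
\bibitem{DKP} S. Dughmi, Y. H. Kalayci, and N. Patel. On sparsification of
stochastic packing problems. \emph{ICALP}, 2023.
\bibitem{DRS} S. Dughmi, T. Roughgarden, and M. Sundararajan. Revenue
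submodularity. \emph{Theory of Computing} 8, 2012.
\bibitem{DRY} S. Dughmi, T. Roughgarden, and Q. Yan. From convex optimization to
randomized mechanisms: toward optimal combinatorial auctions. \emph{STOC}, 2011.
\bibitem{EH} H. Esfandiari and M. Hajiaghayi. Prophet secretary for matroids and
XOS valuations: a separation at $1-1/e$ and a 0.6767 guarantee for i.i.d.\
weights. arXiv:2611.06891, 2026.
\bibitem{Fei} U. Feige. A threshold of $\ln n$ for approximating set cover.
\emph{J. ACM} 45(4), 1998.
\bibitem{FW} Y. Filmus and J. Ward. Monotone submodular maximization over a
matroid via non-oblivious local search. \emph{SIAM J. Comput.} 43(2), 2014.
\bibitem{GGM} A. Goel, S. Guha, and K. Munagala. How to probe for an extreme
value. \emph{ACM Trans. Algorithms} 7(1), 2010.
\bibitem{GXZ} N. Gravin, Y. E. Xu, and R. Zhou. Bidder selection problem in
position auctions: a fast and simple algorithm via Poisson approximation.
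\emph{WWW}, 2024. arXiv:2306.10648.
\bibitem{Jag} M. Jaggi. Revisiting Frank--Wolfe: projection-free sparse convex
optimization. \emph{ICML}, 2013.
\bibitem{JP} K. Joag-Dev and F. Proschan. Negative association of random
variables, with applications. \emph{Ann. Statist.} 11(1), 1983.
\bibitem{KKT} D. R. Karger, P. N. Klein, and R. E. Tarjan. A randomized
linear-time algorithm to find minimum spanning trees. \emph{J. ACM} 42(2), 1995.
\bibitem{Liu} Y. Liu. A PTAS for non-adaptive stochastic top-$k$ sum under
general combinatorial constraints. arXiv:2609.03685, 2026.
\bibitem{MNPR} A. Mehta, U. Nadav, A. Psomas, and A. Rubinstein. Hitting the high
notes: subset selection for maximizing expected order statistics.
\emph{NeurIPS}, 2020.
\bibitem{Mye} R. B. Myerson. Optimal auction design. \emph{Math. Oper. Res.}
6(1), 1981.
\bibitem{PL} R. Paes Leme. Gross substitutability: an algorithmic survey.
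\emph{Games Econ. Behav.} 106, 2017.
\bibitem{RGP} H. Reijnierse, A. van Gellekom, and J. A. M. Potters. Verifying
gross substitutability. \emph{Economic Theory} 20, 2002.
\bibitem{SS} D. Segev and S. Singla. Efficient approximation schemes for
stochastic probing and prophet problems. \emph{EC}, 2021.
\end{thebibliography}

\appendix

\section{Poisson Approximation of an Exchange}\label{app:exchange}

Lemma~\ref{lem:core} bounds the total probability of the types we keep. A few
bidders may still be present with probability close to $1$, and their hazards
are then large. For the bidders entering the shortlist, we avoid this by
introducing copies. A \emph{copy of $j$} is a participant whose vector is at most
$\pi_j$. Copies appear only in the analysis.

\begin{lemma}[Light Copies]\label{lem:light}
For any set $B$ of bidders and any $L\ge2$, there are a market $y$ consisting of
copies of bidders in $B$, and numbers $q_j\ge0$ with $\sum_{j\in B}q_j\le8rL$,
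such that
\begin{enumerate}
\item[(a)] $|y_a|\le1/2$ for every participant $a$;
\item[(b)] $\sum_{a\text{ copy of }j}(1+|y_a|)\,y_a\le(1+q_j)\,\pi_j$
coordinatewise, for every $j\in B$;
\item[(c)] $F(c\oplus y)\ge F(c\oplus\pi^B)-3\eta\,\SW(B)$ for every market $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\zeta\in[0,1/2]^B$, let $z$ be the market $(\zeta_j\pi_j)_{j\in B}$. Let
$\omega_j(\zeta)=\Pr[\Delta(\tau\mid X)>0]$, where $\tau\sim\pi_j$ and
$X\sim z_{-j}$ are independent. This is a polynomial in $\zeta$. Consider the map
that sends each $\zeta_j$ to the point of $[0,1/2]$ nearest to
$\zeta_j+\omega_j(\zeta)-1/4$. By Brouwer's theorem it has a fixed point $\zeta$,
and there
\[
\zeta_j>0\ \Rightarrow\ \omega_j\ge\tfrac14,\qquad
\zeta_j<\tfrac12\ \Rightarrow\ \omega_j\le\tfrac14.
\]
Property~(iii) gives $\sum_j\zeta_j\omega_j\le r$, so $\sum_j\zeta_j\le4r$.

Let $B_1=\{j:\zeta_j=1/2\}$ and $u=\pi^{B\setminus B_1}$. Apply
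Lemma~\ref{lem:core} to $u$ and $z$ to obtain $v$, and set
\[
y=v\oplus z^{\oplus L},\qquad q_j=|v_j|+\tfrac32L\zeta_j,
\]
where $v_j=0$ for $j\in B_1$. Then $\sum_jq_j\le2rL+6rL$. For $j\notin B_1$,
Lemma~\ref{lem:core}(c) and property~(i) give $|v_j|/2\le\omega_j\le1/4$. This
proves (a), and (b) follows from the definition of $q_j$.

For (c), recall that adding $c$ does not increase gains. By
Lemma~\ref{lem:core}(a) and $F(u\oplus z)\le F(u)+F(z)\le2\SW(B)$,
\[
F(c\oplus y)\ge F(c\oplus u\oplus z^{\oplus L})-2\eta\,\SW(B).
\]
Now discard all of $z^{\oplus L}$ except the first present copy of each
$j\in B_1$. What remains is the market $(1-2^{-L})\pi^{B_1}$. By concavity along
non-negative directions,
\[
F(c\oplus u\oplus z^{\oplus L})\ge F(c\oplus\pi^B)-2^{-L}\,\SW(B).
\]
Since $2^{-L}\le\eta$, (c) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Note that $\SW(A),\SW(B)\le\OPT$. Take $y$ and the numbers $q_j$ from
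Lemma~\ref{lem:light}. Apply Lemma~\ref{lem:core} to $u=\pi^A/2$ with $z$ empty,
and call the resulting market $v/2$. Then $v\le\pi^A$, and the numbers
$p_i=|v_i|$ sum to at most $4rL$. None of these choices depends on $s$ or
$\theta$. By continuity we may assume $s<1$. Let $c=s\pi^{S\cap O}$.

\emph{The two endpoints.} Put $e=\pi^A-v\ge0$. Since $s\ge1/2$, diminishing gains
and then concavity along $e$ give
\begin{align*}
\SW_s(S)-F(c\oplus sv)&\le F(v/2+se)-F(v/2)\\
&\le2s\bigl(F(\pi^A/2)-F(v/2)\bigr)\le2\eta\,\OPT.
\end{align*}
Also $F(c\oplus\pi^B)\ge\SW_s(O)\ge s\,\OPT$, so
$F(c\oplus y)\ge(s-3\eta)\OPT$.

\emph{A step in hazard coordinates.} Let $G$ be the function of
Lemma~\ref{lem:concave} for the market $c$ and the normalized non-zero vectors of
$v$ and $y$. Define two points:
\begin{itemize}
\item $h^0$ has $h^0_i=-\ln(1-sp_i)$ on the participants of $v$, and is zero on
those of $y$;
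\item $h^1$ has $h^1_a=-\ln(1-|y_a|)$ on the participants of $y$, and is zero on
those of $v$.
\end{itemize}
Then $G(h^0)=F(c\oplus sv)$ and $G(h^1)=F(c\oplus y)$. The point
$h=(1-\theta)h^0+\theta sh^1$ is a convex combination of $h^0$, $h^1$ and $0$.
Since $G$ is concave and $G(0)\ge0$,
\begin{equation}\label{eq:lower}
G(h)\ge(1-\theta)\,\SW_s(S)+\theta s^2\,\OPT-5\eta\,\OPT.
\end{equation}

\emph{An upper bound at the same point.} At $h$, bidder $i\in A$ is present with
probability
\[
1-(1-sp_i)e^{\theta h_i^0}\le1-(1-sp_i)(1+\theta sp_i)
\le sp_i\bigl(1-\theta(1-p_i)\bigr).
\]
So her vector is at most $s(1-\theta(1-p_i))\pi_i$. Let $x$ be the market that
has these larger vectors on $A$ and agrees with $c$ on $S\cap O$. Then
$(1-\theta)s\pi^S\le x\le s\pi^S$. Since
$d_i(s)=s\pi_i\cdot\nabla_iF(s\pi^S)$, the first inequality in~\eqref{eq:dr}
gives
\[
F(x)\le\SW_s(S)-\theta\sum_{i\in A}(1-p_i)\,d_i(s).
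\]
Next, $-\ln(1-p)\le p(1+p)$ for $p\le1/2$. So at $h$, participant $a$ of $y$ has
a vector of at most $\theta s(1+|y_a|)y_a$. By the second inequality
in~\eqref{eq:dr} and Lemma~\ref{lem:light}(b), adding all these participants to
$x$ increases $F$ by at most
\[
\theta\sum_{j\in B}(1+q_j)\,s\sum_\tau\pi_j(\tau)\,
\E_{X\sim(1-\theta)s\pi^S}\Delta(\tau\mid X)
=\theta\sum_{j\in B}(1+q_j)\frac{g_j((1-\theta)s)}{1-\theta}.
\]
Thus $G(h)$ is at most the sum of the last two right-hand sides. Comparing
with~\eqref{eq:lower} and dividing by $\theta$ gives~\eqref{eq:exchange}.
\end{proof}

\section{Missing Proofs}\label{app:missing}

\subsection{Proof of Claim~\ref{cl:examples}}

In both environments $W$ is monotone. Only the winners of a fixed optimal
allocation can lower $W$ by leaving, which gives (iii).

On the members of any finite multiset, $W$ is a weighted matroid rank function or
an assignment valuation. Both are gross substitutes functions (see~\cite{PL}).
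Such functions are submodular, which gives (i). By~\cite{RGP}, they also satisfy
\[
W(X+a+b)+W(X+c)\le\max\{W(X+a+c)+W(X+b),\ W(X+b+c)+W(X+a)\}
\]
for distinct members $a,b,c$ outside $X$. In terms of $Q$, this says
$Q_{ab}\ge\min\{Q_{ac},Q_{bc}\}$. Moreover $Q$ is symmetric, and
$Q_{aa}\ge Q_{ab}\ge0$ by (i). Hence for each $t\ge0$, the relation $Q_{ab}>t$ is
an equivalence relation on $\{a:Q_{aa}>t\}$. Its indicator matrix consists of
all-ones diagonal blocks and zeros, so it is positive semidefinite. Integrating
these matrices over $t$ gives $Q$, which proves (ii).

Properties (i) and (ii) are preserved by sums. A member whose removal lowers a
sum must lower one of the summands, so the ranks add. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Write $\Phi=\Phi_m$. For a base $S$, let $\bar g_j=\Phi(S+j)-\Phi(S)$ and
$\bar d_i=\Phi(S)-\Phi(S-i)$. These are the averages of $g_j(s)$ and $d_i(s)$
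under the density $ms^{m-1}$. Submodularity gives
\begin{equation}\label{eq:swap}
\Phi(S-i+j)-\Phi(S)\ge\bar g_j-\bar d_i,\qquad
\sum_{i\in S}\bar d_i\le\Phi(S)\le\OPT.
\end{equation}

\begin{lemma}\label{lem:local}
Let $m\ge2$ and $\xi\ge0$. Let $S$ be a base and $O$ an optimal base. Suppose
that no swap of some $i\in S\setminus O$ for some $j\in O\setminus S$ increases
$\Phi$ by more than $\xi$. If $\lambda\ge0$ satisfies $\bar g_j\le\lambda$ for all
$j\in O\setminus S$, then
\[
\SW(S)\ge(1-5/m)\,\OPT-O(r\ln m)\,\lambda-2n\xi.
\]
\end{lemma}

\begin{proof}
Let $\theta=(m+1)^{-2}$. Let $L\ge2$ be the least integer with
$5\eta/\theta\le1/m$, so $L=O(\ln m)$. Apply Lemma~\ref{lem:exchange}. For
$s<1/2$, inequality~\eqref{eq:exchange} holds with the term $s^2\OPT$ deleted,
because $\sum_id_i(s)\le\SW_s(S)$. We average over $s$ with density $ms^{m-1}$.
We have
\[
\int_{1/2}^1ms^{m+1}\dd s=\frac m{m+2}\bigl(1-2^{-m-2}\bigr)\ge1-\frac3m.
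\]
The substitution $t=(1-\theta)s$ and the bound
$(1-\theta)^{m+1}\ge1-(m+1)\theta=\frac m{m+1}$ give
\[
\int_0^1ms^{m-1}\frac{g_j((1-\theta)s)}{1-\theta}\dd s
=\frac1{(1-\theta)^{m+1}}\int_0^{1-\theta}mt^{m-1}g_j(t)\dd t
\le\Bigl(1+\frac1m\Bigr)\bar g_j.
\]
Therefore
\begin{equation}\label{eq:avg}
\Bigl(1-\frac4m\Bigr)\OPT-\Phi(S)\le
\Bigl(1+\frac1m\Bigr)\sum_{j\in B}(1+q_j)\,\bar g_j-\sum_{i\in A}(1-p_i)\,\bar d_i.
\end{equation}
By Brualdi's theorem~\cite{Bru}, there is a bijection $\sigma:B\to A$ such that
$S-\sigma(j)+j$ is a base for every $j\in B$. By~\eqref{eq:swap},
$\bar d_{\sigma(j)}\ge\bar g_j-\xi$. Put $\Gamma=\sum_{j\in B}\bar g_j$. Then
$\Gamma\le\OPT+n\xi$, and
\begin{equation}\label{eq:pair}
\sum_{j\in B}(1+q_j)\,\bar g_j\le\Gamma+8rL\lambda,\qquad
\sum_{i\in A}(1-p_i)\,\bar d_i\ge\Gamma-4rL\lambda-n\xi.
\end{equation}
So the right-hand side of~\eqref{eq:avg} is at most $\OPT/m+16rL\lambda+2n\xi$.
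The lemma follows since $\SW(S)\ge\Phi(S)$.
\end{proof}

\paragraph{Running Time.}
Any value of $\Phi$ is a telescoping sum of at most $n$ marginals
$\Phi(T+j)-\Phi(T)$. To estimate one marginal, shuffle $T+j$ with the $m$ tokens
and draw the types $X$ of the surviving bidders of $T$. Output
$\sum_\tau\pi_j(\tau)\Delta(\tau\mid X)$ if $j$ survives, and $0$ otherwise. This
estimator is unbiased and lies in $[0,\mu]$, however large the values are. The
same method estimates $\SW$. By Hoeffding's inequality, polynomially many samples
make all estimates in the first $4n^3+1$ rounds accurate with probability at
least $1-2^{-n}$. In that event each swap increases $\Phi$ by more than $\xi/4$.
As $\Phi\le n\mu$, there are at most $4n^3$ swaps. At the end, no swap increases
$\Phi$ by more than $\xi$.

\paragraph{Approximation Guarantee.}
Let $S$ be the output and let $j\notin S$. The unique circuit in $S+j$ has more
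than $k$ elements, so $j$ can be swapped for at least $k$ different bidders
$i\in S$. By~\eqref{eq:swap}, one of them has $\bar d_i\le\OPT/k$, and hence
$\bar g_j\le\OPT/k+\xi\le2\OPT/k$. Apply Lemma~\ref{lem:local} with
$\lambda=2\OPT/k$, $m=\lceil k/r\rceil$ and $n\xi\le\OPT/k$. \qed

\subsection{Proof of Theorem~\ref{thm:plain}}

Apply Lemma~\ref{lem:exchange} with $|O|=k$, $s=1$ and $\theta=k^{-2}$. Take the
least $L\ge2$ with $5\eta/\theta\le1/k$, so $L=O(\ln k)$. We have
\[
\frac{g_j(1-\theta)}{1-\theta}
=F\bigl((1-\theta)\pi^S\oplus\pi^{\{j\}}\bigr)-F\bigl((1-\theta)\pi^S\bigr)
\le\SW(S+j)-(1-\theta)\SW(S)\le g_j(1)+\theta\,\OPT.
\]
The inequalities~\eqref{eq:swap} and~\eqref{eq:pair} also hold for $\SW$,
$g_j(1)$ and $d_i(1)$, again with $\xi=\mu/n^2$ and $\lambda=2\OPT/k$. Hence
\[
\OPT-\SW(S)\le12rL\lambda+n\xi+\theta(k+8rL)\,\OPT+\OPT/k
=O\Bigl(\frac rk\ln k\Bigr)\OPT.\eqno\qed
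\]

\subsection{Proof of Corollary~\ref{cor:ptas}}

Let $m=\lceil20/\eps\rceil$, $\xi=\eps\mu/(8n)$ and
$\kappa=\lceil Cr\ln m/\eps\rceil$, where $C$ is a large constant. If $\cN$ has
rank at most $\kappa$, the candidates are all its bases. Otherwise, for every
independent set $T$ of size $\kappa$, we obtain a candidate by running the local
search among the bases that contain $T$. We return the candidate of largest
welfare, estimated to within $\eps\mu/8$.

Consider the set $T$ of the first $\kappa$ bidders that the greedy algorithm for
$\Phi_m$ picks from an optimal base $O$. Each $j\in O\setminus T$ has
$\Phi_m(T+j)-\Phi_m(T)\le\OPT/\kappa$. The resulting base $S$ contains $T$, so
$\bar g_j\le\OPT/\kappa$ for $j\in O\setminus S$. Swaps between $S\setminus O$
and $O\setminus S$ preserve $T$. Lemma~\ref{lem:local} therefore gives
$\SW(S)\ge(1-3\eps/4)\OPT$. \qed

\section{Analysis of the Algorithm for Matroid Environments}\label{app:const}

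\begin{proof}[Proof of Theorem~\ref{thm:const}]
Here $\mu=\max_i\E[v_i]$. By the greedy algorithm for matroids,
\[
\SW(S)=\int_0^\infty\E\bigl[\rk_\cM\{i\in S:v_i>t\}\bigr]\dd t.
\]

\emph{Implementation.} We have
$\partial_iP(x)=\int_0^\infty p_i(t)\Pr[i\notin\mathrm{span}\,R_t(x)]\dd t$. The
integrand is piecewise constant in $t$, and sampling $R_t(x)$ on each piece gives
an unbiased estimator in $[0,\mu]$. The second derivatives of $P$ have absolute
value at most $\int p_ip_j\dd t\le\mu$. So the Frank--Wolfe method with
approximate gradients~\cite{Jag} finds, in polynomial time and with high
probability, a point $x$ within $\eps\mu/4$ of the maximum of $P$.

Pipage rounding~\cite{CCPV} returns an independent set $S_1$ whose expected
welfare is at least that of including each bidder $i$ independently with
probability $x_i$. Since $x_ip_i(t)\ge1-e^{-x_ip_i(t)}$, we get
$\E[\SW(S_1)]\ge P(x)$. Step~2 is weighted matroid intersection, and
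$\SW(S_2)=\sum_{i\in S_2}\E[v_i]$. It thus suffices to show that an optimal set
$O$ satisfies $\max\{P(\mathbf 1_O),\SW(S_2)\}\ge\beta\,\OPT$.

\emph{The two bounds.} Let $I\subseteq O$ be the random set of winners, and let
$\alpha_i(t)=\Pr[i\in I,\ v_i>t]$. Then $\OPT=\sum_i\int\alpha_i(t)\dd t$. Define
\[
\bar p=\frac1\OPT\sum_i\int\alpha_i(t)\,p_i(t)\dd t.
\]
The set $I$ is always independent in both matroids, so
\[
\SW(S_2)\ge\sum_i\Pr[i\in I]\,\E[v_i]
=\sum_i\int\Pr[i\in I]\,p_i(t)\dd t\ge\bar p\,\OPT.
\]
Next let $\chi(p)=(1-e^{-p})/p=\int_0^1e^{-py}\dd y$, which is convex and
decreasing. We can generate $R_t(\mathbf 1_O)$ from $\{i\in O:v_i>t\}$ by keeping
each $i$ independently with probability $\chi(p_i(t))$. The kept members of $I$
are independent in $\cM$. By Jensen's inequality,
\[
P(\mathbf 1_O)\ge\sum_i\int\alpha_i(t)\,\chi(p_i(t))\dd t\ge\chi(\bar p)\,\OPT.
\]
Since $\chi(\beta)=\beta$, we have $\max\{\bar p,\chi(\bar p)\}\ge\beta$.
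\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

Let $\alpha(H)$ be the independence number of a graph $H$. We use the following
result~\cite{BK}. There is a rational constant $c\in(0,1)$ such that, given a
graph $H=(V,E)$ with $N$ vertices and maximum degree at most $3$, and an integer
$\ell\le N$, it is NP-hard to distinguish $\alpha(H)\ge\ell$ from
$\alpha(H)\le\ell-cN$.

In both reductions the values are polynomially bounded, so the welfare of any set
can be estimated by sampling. By Markov's inequality, it suffices to create a
relative gap in $\OPT$ of $\Omega(1/m)$ for part (a), and of $\Omega(1)$ for
part (b).

\subsection{Graphic Matroids}

Let $q=c/60$ and $k=m(N+1)$. The bidders are the edges of a multigraph, and they
are of three kinds.
\begin{itemize}
\item Each edge of $H$ has value $4/q$ with probability $q$, and $0$ otherwise.
\item A new vertex is joined to every vertex of $H$ by a \emph{spoke}, which
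always has value $1$.
\item A separate component consists of $k-|E|-\ell>0$ parallel \emph{fillers}.
Each has value $4k$ with probability $1/(2k)$, and $0$ otherwise.
\end{itemize}
The rank is $r=N+1$, so $k=mr$. Every bidder has expected value at most $4$, so
$\OPT\le4k\le8mN$. Call a bidder \emph{active} if her value is positive.

A spoke adds at most $1$ to the expected welfare of any set. Every other bidder
adds at least $1$. Indeed, a filler is the only active filler with probability at
least $1/(4k)$. An edge $ab$ of $H$ is the only active edge of $H$ at $a$ with
probability at least $q(1-2q)$. It can then replace the spoke at $a$, for a gain
of at least $4/q-1$, and $(1-2q)(4-q)\ge1$.

By exchanging spokes for other bidders, we find an optimal shortlist that
contains all edges of $H$, all fillers, and the spokes to a set $I$ of $\ell$
vertices. Its welfare is $Z+\E[\mathrm{comp}(I)]$. Here $Z$ is the welfare of the
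edges and fillers alone, and $\mathrm{comp}(I)$ is the number of components of
the active subgraph of $H$ that meet $I$.

If $\alpha(H)\ge\ell$, take $I$ independent. A vertex of $I$ can share its
component with another vertex of $I$ only if an active path of length two starts
at it. Each vertex starts at most six paths of length two, so
$\E[\mathrm{comp}(I)]\ge\ell-6q^2N$.

If $\alpha(H)\le\ell-cN$, every $I$ of size $\ell$ spans at least $cN$ edges, and
hence a matching of at least $cN/5$ edges. Each active edge of this matching
merges two vertices of $I$, so $\E[\mathrm{comp}(I)]\le\ell-qcN/5$.

The gap is $(qc/5-6q^2)N=c^2N/600$. This is at least a $c^2/(4800m)$ fraction of
$\OPT$, which proves part (a).

\subsection{Bipartite Matchings}

\paragraph{A Constraint Problem.}
We create $D=2N+|E|\le3.5N$ variables, each with two literals. Each vertex $a$
gives a \emph{left} variable with literals $a^0,a^1$ and a \emph{right} variable
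with literals $a^+,a^-$. Each edge $e=ab$ gives a right variable with literals
$e^a,e^b$. Let $J$ be the graph on the literals with the edges $a^1a^+$ for
$a\in V$, and $a^0e^a$ for $a\in e\in E$. It is a disjoint union of stars with at
most three leaves each, and it has at most $2D$ edges.

An assignment picks one literal of each variable. Its \emph{score} is the number
of edges of $J$ between picked literals. Suppose $I$ is the set of vertices $a$
for which $a^1$ is picked. Then the best score is $|E|+|I|$ minus the number of
edges inside $I$. So the maximum score is $s^*=|E|+\alpha(H)\le2.5N$.

\paragraph{The Auction.}
Let $\gamma=c/60$ and $\Lambda=252/c$. Let $K$ be an integer that is at least
$3m$ and at least $224\Lambda/(c\gamma)$. The multigraph has a vertex for each
variable $z$, and two vertices $u,u'$ for each literal $u$. Its edges are of two
kinds.
\begin{itemize}
\item The \emph{background} edges are $uu'$ for each literal $u$, and $u'v'$ for
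each edge $uv$ of $J$. They always have value $1$. There are at most $4D$ of
them.
\item For each literal $u$ of a variable $z$, there are $K$ parallel edges $zu$.
Each has value $\Lambda+1$ with probability $\gamma/K$, and $0$ otherwise.
\end{itemize}
The multigraph is bipartite. One side consists of the left literals, the primed
right literals and the right variables. The capacity $k$ is $KD$ plus the number
of background edges. There are $5D$ vertices, so $r\le2.5D$ and $k\ge mr$.

Suppose that all background edges are shortlisted. Call a literal $u$
\emph{active} if some shortlisted edge $zu$ has positive value. Let $T$ be the
set of literals that a matching covers by such edges. For $u\notin T$, the
background edge $uu'$ is pendant among the remaining edges of the background, so
we may assume it is used. The welfare is therefore
\begin{equation}\label{eq:matching}
\max_T\ \bigl(2D+\Lambda|T|+\nu(J[T])\bigr),
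\end{equation}
where $\nu$ is the matching number, and $T$ ranges over the sets of active
literals with at most one literal per variable. In particular
$\OPT\le(\Lambda+3)D=O(N)$, with a constant that does not depend on $m$.

Define $\psi(X)=1-(1-\gamma/K)^{KX}=1-e^{-bX}$, where $b\in[\gamma,2\gamma]$. Put
$Z=2D+\Lambda D\psi(1)$.

\paragraph{Lower Bound on $\OPT$.}
Shortlist the background and all $K$ edges of each literal picked by an optimal
assignment. The picked literals are active independently, each with probability
$\psi=\psi(1)\in[\gamma(1-\gamma),\gamma]$. A star of picked literals with
$d\le3$ leaves contributes
\[
\psi\bigl(1-(1-\psi)^d\bigr)\ge d\psi^2(1-\psi)\ge d\gamma^2(1-3\gamma)
\]
to the expected matching number. Hence
\[
\OPT\ge Z+\gamma^2s^*(1-3\gamma)\ge Z+\gamma^2(s^*-cN/8).
\]

\paragraph{Upper Bound on $\OPT$.}
Take any shortlist and add all background edges to it. Suppose it has $Kx_u$
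edges for literal $u$, where $x_u\in[0,1]$. Let $X_z\in[0,2]$ be the sum of $x_u$
over the two literals of $z$. Then $\sum_zX_z\le k/K\le D+4D/K$. Literal $u$ is
active with probability at most $\gamma x_u$, so by~\eqref{eq:matching} the
expected welfare is at most
\[
2D+\Lambda\sum_z\psi(X_z)+\gamma^2\sum_{uv\in J}x_ux_v.
\]
On $[0,2]$ we have $0\le\psi'\le2\gamma$ and
$\psi''\le-\gamma^2e^{-4\gamma}\le-\gamma^2/2$. Therefore
\[
\sum_z\psi(X_z)\le D\psi(1)+\frac{8\gamma D}K-\frac{\gamma^2}4\sum_z(X_z-1)^2.
\]
For each $z$ with $X_z>1$, divide its two values $x_u$ by $X_z$. Since $J$ has
degree at most $3$, this decreases $\sum_Jx_ux_v$ by at most $3\sum_z|X_z-1|$.
Afterwards the sum is at most the expected score of a random assignment that
picks each literal $u$ with probability at least $x_u$, independently across
variables. So the original values satisfy
\[
\sum_{uv\in J}x_ux_v\le s^*+3\sum_z|X_z-1|.
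\]
Using $3t-\Lambda t^2/4\le9/\Lambda$, we obtain
\[
\OPT\le Z+\gamma^2\Bigl(s^*+\frac{9D}\Lambda+\frac{8\Lambda D}{\gamma K}\Bigr)
\le Z+\gamma^2(s^*+cN/4).
\]

The two cases for $\alpha(H)$ change $s^*$ by at least $cN$. They therefore
change $\OPT$ by at least $5\gamma^2cN/8$. This is a constant fraction of $\OPT$,
independent of $m$, which proves part (b). \qed

\end{document}
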